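\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\too}{\longrightarrow}

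\begin{document}

\title[HPD-invariance via Grothendieck groups with supports]{HPD-invariance of the Tate, Beilinson and Parshin conjectures via Grothendieck groups with supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada showed that Homological Projective Duality (=HPD) preserves the conjectures of Tate, Beilinson and Parshin. We derive his theorem directly from the definition of an HP-dual, by two short computations in Grothendieck groups with supports. Neither Kuznetsov's main theorem on HPD nor the theory of noncommutative motives is used, and the linear sections need not have the expected dimension.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
Fix a finite field $k=\bbF_q$, with $q=p^n$, and a prime $l\neq p$. Let $K$ be the fraction field of the ring of Witt vectors of $k$. We are concerned with four conjectures about a smooth projective $k$-scheme $S$. They are those of Tate (in $l$-adic and in crystalline form), of Beilinson, and of Parshin:

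\smallskip

Conjecture $T^l(S)$: {\it Cycle classes span $\bigoplus_j H^{2j}(S_{\overline{k}},\bbQ_l(j))^{\mathrm{Gal}(\overline{k}/k)}$ over $\bbQ_l$}.

\smallskip

Conjecture $T^p(S)$: {\it Cycle classes span $\bigoplus_j H^{2j}_{\mathrm{crys}}(S)(j)^{\mathrm{Fr}_p}$ over $\bbQ_p$}.

\smallskip

Conjecture $B(S)$: {\it Every numerically trivial element of $\CH^\ast(S)_\bbQ$ is zero}.

\smallskip

Conjecture $P(S)$: {\it The groups $K_j(S)_\bbQ$, $j\geq 1$, vanish}.

\smallskip

\noindent Here crystalline cohomology has coefficients in $K$, and $\mathrm{Fr}_p$ is the semilinear Frobenius, divided by $p^j$ on the $j^{\mathrm{th}}$ twist. The letter $C$ will stand for any one of $T^l$, $T^p$, $B$, $P$. Tabuada \cite{Tab} formulated an analogue $C_\nc(\cA)$ for smooth proper dg categories $\cA$; see \S\ref{sec:nc}.

Our setting is that of \cite{Tab}. We are given a smooth projective $k$-scheme $X$, a line bundle $\cL_X(1)$ defining a morphism $X\to\bbP(V)$, where $V^\ast=H^0(X,\cL_X(1))$, a Lefschetz decomposition $\perf(X)=\langle \bbA_0,\bbA_1(1),\ldots,\bbA_{i-1}(i-1)\rangle$, and an HP-dual $Y\to\bbP(V^\ast)$; see \S\ref{sub:HPD}. A subspace $L\subseteq V^\ast$ determines the linear sections
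$$X_L:=X\times_{\bbP(V)}\bbP(L^\perp)\qquad\qquad Y_L:=Y\times_{\bbP(V^\ast)}\bbP(L)\,.$$
We compare them in the additive category $\Corr(k)$ of smooth projective $k$-schemes, in which the group of morphisms from $S$ to $S'$ is $K_0(S\times S')$.

\begin{theorem}\label{thm:summand}
Suppose that $X_L$ and $Y_L$ are smooth. Then, in $\Corr(k)$, each of them is a direct summand of a finite direct sum of copies of the other one and of $X$.
\end{theorem}

The hypothesis made in \cite{Tab} concerns the dg category $\bbA_0^\dg\subseteq\perf_\dg(X)$ rather than $X$. The following result, which does not involve $Y$ or $L$, translates it.

\begin{proposition}\label{prop:hyp}
We have the implication $C_\nc(\bbA_0^\dg)\Rightarrow C(X)$.
\end{proposition}

Together, these two results give the main theorem.

\begin{theorem}[HPD-invariance]\label{thm:main}
Let $C\in\{T^l,T^p,B,P\}$. Suppose that $X_L$ and $Y_L$ are smooth and that $C_\nc(\bbA_0^\dg)$, or just $C(X)$, holds. Then $C(X_L)\Leftrightarrow C(Y_L)$.
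\end{theorem}

This contains \cite[Thm.~1.4]{Tab}, where $X_L$ and $Y_L$ are required in addition to have codimensions $\dim(L)$ and $\dim(L^\perp)$.

\begin{remark}[Comparison with the original proof]
\leavevmode
\begin{itemize}
\item[(i)] The proof in \cite{Tab} rests on the main theorem of HPD \cite[Thm.~6.3]{Kuz}. That theorem, proved by an induction over universal families of linear sections, produces a Lefschetz decomposition of $\perf(Y)$ and a common component of $\perf(X_L)$ and $\perf(Y_L)$. Here it is replaced by Lemmas \ref{lem:X} and \ref{lem:Y}, which are proved in full. We never decompose the derived category of a linear section, and we never restrict the Fourier--Mukai kernel to $\bbP(L)$. This is why no transversality is needed.
\item[(ii)] In \cite{Tab} the conjectures for $X_L$ and $Y_L$ are converted, one at a time, into their noncommutative analogues and back. Here one application of Riemann--Roch to Theorem \ref{thm:summand} takes the place of this passage. Dg categories and stable homotopy theory occur only in Proposition \ref{prop:hyp}, because its hypothesis is phrased in those terms, and only one direction of the conversion is needed.
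\item[(iii)] As in \cite[Thm.~1.4]{Tab}, the HP-dual $Y$ is a scheme. The variant for noncommutative duals mentioned in \cite[Rk.~1.5(iii)]{Tab} is not treated here.
\end{itemize}
\end{remark}

Several of our ingredients are well known. The category $\Corr(k)$ and the use of the Yoneda lemma in it go back to Manin \cite{Manin}. The two projections of the family of hyperplane sections parametrized by $\bbP(L)$ underlie Thomas' exposition of HPD \cite{Thomas} and Borisov's computation in the Grothendieck ring of varieties \cite{Borisov}. Lemma \ref{lem:X} is a weak form, valid in any codimension, of the Cayley trick; see Orlov \cite[Prop.~2.10]{Orlov} and Jiang \cite[Thm.~3.1]{Jiang}. Lin \cite{Lin} used Mukai vectors to transport the Hodge conjecture along Fourier--Mukai functors. He also proved the Hodge analogue of Theorem \ref{thm:main}, with the hypothesis placed on $X$, for sections of the expected dimension. Rennemo \cite{Rennemo} and Perry \cite{Perry} removed the dimension assumptions from Kuznetsov's theorem by passing to derived linear sections. What I have not found in the literature is the use of supports to bypass that theorem altogether.

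\subsection*{Determinantal duality}
In the application of \cite{Tab} to determinantal varieties, $X$ is a projective bundle over a Grassmannian, so the four conjectures $C(X)$ are classical. The equivalences of \cite[Cor.~1.7]{Tab} therefore follow from \S\ref{sec:summand} and \S\ref{sec:main} alone, without any noncommutative conjecture.

\section{Preliminaries}
We write $\cD(M)$ for the bounded derived category of coherent sheaves on a scheme $M$ and $G_0(M)$ for its Grothendieck group. For smooth $M$ these are $\perf(M)$ and $K_0(M)$. Functors are derived, and projective spaces parametrize lines.

\subsection{Correspondences}
Let $W$ and $W'$ be smooth projective $k$-schemes, and let $Z$ be any projective $k$-scheme. For $\gamma\in K_0(W'\times W)$ and $z\in G_0(W\times Z)$, put
\begin{equation}\label{eq:comp}
z\circ\gamma:=(\mathrm{pr}_{W'\times Z})_\ast\big(\mathrm{pr}_{W'\times W}^\ast(\gamma)\cdot\mathrm{pr}_{W\times Z}^\ast(z)\big)\in G_0(W'\times Z)\,.
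\end{equation}
For smooth $Z$ this is the composition law of $\Corr(k)$. Identities are given by diagonals and direct sums by disjoint unions. For arbitrary $Z$, the formula makes
$$h_Z\colon W\mapsto G_0(W\times Z)$$
into a contravariant functor on $\Corr(k)$, which is represented by $Z$ when $Z$ is smooth.

Write $Z\preceq Z'$ if there is a natural transformation $h_{Z'}\to h_Z$ which is surjective for every $W$. This relation is transitive and compatible with disjoint unions. By the projective bundle theorem, $Z\times\bbP^{d-1}\preceq Z\amalg\cdots\amalg Z$ ($d$ copies).

\begin{lemma}\label{lem:Yoneda}
If $S\preceq S'$, with $S$ and $S'$ smooth, then $S$ is a direct summand of $S'$ in $\Corr(k)$. That is, $\mathrm{id}_S$ factors through $S'$.
\end{lemma}
\begin{proof}
By the Yoneda lemma, the surjection $h_{S'}\to h_S$ is composition with some $f\colon S'\to S$. A preimage $g\in h_{S'}(S)$ of $\mathrm{id}_S$ satisfies $f\circ g=\mathrm{id}_S$.
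\end{proof}

\subsection{Supports}\label{sub:supports}
Let $Z$ be a closed subscheme of a projective $k$-scheme $M$. Denote by $\cD_Z(W\times M)\subseteq\cD(W\times M)$ the subcategory of complexes which are acyclic outside $W\times Z$. Their cohomology sheaves have finite filtrations by sheaves on $W\times Z$, so d\'evissage \cite[\S5]{Quillen} gives
$$K_0(\cD_Z(W\times M))=h_Z(W)\,.$$

Let $\Theta\colon\cD(M)\to\cD(M')$ be a composite of push-forwards between projective schemes, pull-backs from smooth projective schemes, and tensor products with perfect complexes. The same operations define a functor $\cD(W\times M)\to\cD(W\times M')$, still denoted by $\Theta$. Each of them commutes with \eqref{eq:comp}, by flat base change and the projection formula. Hence, if $\Theta$ sends $\cD_Z(W\times M)$ into $\cD_{Z'}(W\times M')$ for every $W$, it induces a natural transformation $h_Z\to h_{Z'}$.

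\subsection{HP-duals}\label{sub:HPD}
A {\em Lefschetz decomposition} is a semi-orthogonal decomposition $\cD(X)=\langle\bbA_0,\bbA_1(1),\ldots,\bbA_{i-1}(i-1)\rangle$ in which $\bbA_0\supseteq\cdots\supseteq\bbA_{i-1}$ are admissible subcategories and $\bbA_r(r):=\bbA_r\otimes\cL_X(r)$. Let $\alpha\colon\cH\hookrightarrow X\times\bbP(V^\ast)$ be the universal hyperplane section. It is a projective bundle over $X$, hence smooth.

By \cite[Def.~6.1]{Kuz}, a smooth\footnote{Smoothness is automatic: since $\cD(Y)$ embeds in $\cD(\cH)$, the scheme $Y$ is regular.} projective scheme $Y\to\bbP(V^\ast)$ is {\em HP-dual} to $X$ if some kernel on $Y\times_{\bbP(V^\ast)}\cH$ defines a fully faithful functor $\Phi\colon\cD(Y)\to\cD(\cH)$ giving a semi-orthogonal decomposition
\begin{equation}\label{eq:def}
\cD(\cH)=\langle\Phi\cD(Y),\alpha^\ast\cC_1,\ldots,\alpha^\ast\cC_{i-1}\rangle\,,\qquad\cC_r:=\bbA_r(r)\boxtimes\cD(\bbP(V^\ast))\,.
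\end{equation}
The functor $\alpha^\ast$ is fully faithful on $\cC_r$ for $r\geq1$. Indeed, for $E\in\cC_r$ the cone of $E\to\alpha_\ast\alpha^\ast E$ is $E(-\cH)[1]$, which lies in $\cC_{r-1}\subseteq\cC_r^\perp$.

The decomposition \eqref{eq:def} can be multiplied by any smooth projective $W$. If $\cC_r^W\subseteq\cD(W\times X\times\bbP(V^\ast))$ is the thick subcategory generated by $\cD(W)\boxtimes\cC_r$, then
\begin{equation}\label{eq:defW}
\cD(W\times\cH)=\langle\Phi\cD(W\times Y),\alpha^\ast\cC^W_1,\ldots,\alpha^\ast\cC^W_{i-1}\rangle\,,
\end{equation}
and $\Phi$ and $\alpha^\ast|_{\cC_r^W}$ remain fully faithful. This is standard; see \cite[\S\S5--6]{Kuz-bc}. Full faithfulness and semi-orthogonality hold on external products by the K\"unneth formula, and external products generate all these categories as thick subcategories. The right-hand side of \eqref{eq:defW} contains the external products, and it is thick because the components of an object are functorial.

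\section{Noncommutative conjectures}\label{sec:nc}
This section is needed only for Proposition \ref{prop:hyp}. Let $\cA$ be a smooth proper dg category. Its topological periodic cyclic homology $TP_0(\cA)[1/p]$ is a $K$-vector space with a semilinear cyclotomic Frobenius $\varphi$. The trace map is a natural $K$-linear map $\theta\colon K_0(\cA)_K\to TP_0(\cA)[1/p]^{\varphi^n}$. Let $\chi$ be the Euler form on $K_0(\cA)_\bbQ$, and $L_{KU}$ the localization at complex $K$-theory. The conjectures of \cite[\S3]{Tab} read as follows:

\smallskip

Conjecture $T^l_\nc(\cA)$: {\it $\Hom(\bbQ_l/\bbZ_l,\pi_{-1}L_{KU}K(\cA\otimes_k\bbF_{q^m}))=0$ for all $m\geq1$}.

\smallskip

Conjecture $T^p_\nc(\cA)$: {\it $\mathrm{coker}(\theta)=0$}.

\smallskip

Conjecture $B_\nc(\cA)$: {\it If $x\in K_0(\cA)_\bbQ$ and $\chi(-,x)=0$, then $x=0$}.

\smallskip

Conjecture $P_\nc(\cA)$: {\it $K_j(\cA)_\bbQ=0$ for all $j\geq1$}.

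\smallskip

To interpret the first two we quote the same two external results as \cite{Tab} does. In both, $S$ is a smooth projective $k$-scheme.
\begin{itemize}
\item[(a)] (Thomason \cite{Thomason}) If $\Hom(\bbQ_l/\bbZ_l,\pi_{-1}L_{KU}K(S\times_k\bbF_{q^m}))=0$ for all $m\geq1$, then $T^l(S)$ holds.
\item[(b)] (Bhatt--Morrow--Scholze \cite[Thms.~1.10 and 1.12, \S9.4]{BMS}; see also \cite{Hesselholt} and \cite[Thm.~5.2]{Tab-CD}) There is a $K$-linear isomorphism, compatible with pull-backs,
$$TP_0(\perf_\dg(S))[1/p]\simeq\textstyle\bigoplus_jH^{2j}_{\mathrm{crys}}(S)(j)\,,$$
which carries $\varphi^n$ to $\mathrm{Fr}_p^n$.
\end{itemize}

\section{Proof of Theorem \ref{thm:summand}}\label{sec:summand}
If $L=0$, then $X_L=X$ and $Y_L=\emptyset$, so we may assume that $L\neq0$. We compare both linear sections with the scheme
$$\cH_L:=\cH\times_{\bbP(V^\ast)}\bbP(L)\subseteq X\times\bbP(L)\,,$$
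which is allowed to be singular.

\begin{lemma}\label{lem:X}
We have $X_L\preceq\cH_L\preceq(X_L\amalg X)\times\bbP(L)$.
\end{lemma}
\begin{proof}
Let $\pi\colon\cH_L\to X$ be the projection. We have $\pi^{-1}(X_L)=X_L\times\bbP(L)$. The complement $U$ of this subscheme is the projective bundle over $X\smallsetminus X_L$ attached to the kernel of $L\otimes\cO\to\cL_X(1)$. Consider the localization sequence
$$G_0(W\times X_L\times\bbP(L))\too G_0(W\times\cH_L)\too G_0(W\times U)\too0\,.$$
By the projective bundle theorem, the last group is generated by the pull-backs of classes on $W\times(X\smallsetminus X_L)$, twisted by powers of $\cO_{\bbP(L)}(1)$. These all extend to $W\times X\times\bbP(L)$. Hence push-forward and pull-back give a surjection $h_{X_L\times\bbP(L)}\oplus h_{X\times\bbP(L)}\to h_{\cH_L}$, which is the second relation.

For the first, let $s$ be the tautological section of $\cL_X(1)\otimes L^\ast$, whose zero scheme is $X_L$. The Euler sequence of $\bbP(L)$ gives an exact sequence on $X\times\bbP(L)$:
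$$0\too\cL_X(1)\boxtimes\Omega^1(1)\too\cL_X(1)\boxtimes(L^\ast\otimes\cO)\too\cL_X(1)\boxtimes\cO(1)\too0\,.$$
The image of $s$ on the right is the equation of $\cH_L$. So $s$ restricts on $\cH_L$ to a section of $\cN:=(\cL_X(1)\boxtimes\Omega^1(1))|_{\cH_L}$, with zero scheme $X_L\times\bbP(L)$. The Koszul complex
$$\Lambda:=\big(\cO_{\cH_L}\stackrel{s}{\too}\cN\stackrel{s\wedge}{\too}\wedge^2\cN\too\cdots\big)\,,$$
starting in degree $0$, is acyclic outside this zero scheme. By \S\ref{sub:supports}, the functor $\pi_\ast(-\otimes\Lambda)$ therefore induces a natural transformation $h_{\cH_L}\to h_{X_L}$.

Let $G$ be a coherent sheaf on $W\times X_L$, and regard $G\boxtimes\cO_{\bbP(L)}$ as a sheaf on $W\times\cH_L$. The differentials of $\Lambda$ vanish on $X_L\times\bbP(L)$, so
$$\pi_\ast\big((G\boxtimes\cO_{\bbP(L)})\otimes\Lambda\big)\simeq\bigoplus_{0\leq t<\dim(L)}G\otimes\cL_X(t)\otimes R\Gamma(\bbP(L),\Omega^t(t))[-t]\simeq G\,,$$
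because $\Omega^t(t)$ has no cohomology for $0<t<\dim(L)$ (Bott's formula). Thus $h_{\cH_L}\to h_{X_L}$ is surjective.
\end{proof}

\begin{lemma}\label{lem:Y}
We have $Y_L\preceq\cH_L\preceq Y_L\amalg(X\times\bbP(L))$.
\end{lemma}
\begin{proof}
The subspace $\bbP(L)\subseteq\bbP(V^\ast)$ is cut out by the linear forms $x\in L^\perp$. A bounded coherent complex $F$, on a projective scheme over $\bbP(V^\ast)$, is supported over $\bbP(L)$ if and only if
\begin{equation}\label{eq:nil}
x^N\colon F\too F\otimes\cO_{\bbP(V^\ast)}(N)\quad\text{is zero for all $x\in L^\perp$ and $N\gg0$}\,.
\end{equation}
This is clear for sheaves. It follows for complexes by truncation, since an extension of objects killed by $x^N$ and by $x^{N'}$ is killed by $x^{N+N'}$.

The functors $\Phi$ and $\alpha^\ast$ commute with twisting by $\cO_{\bbP(V^\ast)}(N)$ and with multiplication by $x^N$. For $\Phi$ this is the projection formula, as its kernel lives on the fiber product over $\bbP(V^\ast)$. In particular, both functors preserve condition \eqref{eq:nil}, and twisting preserves each piece of \eqref{eq:defW}.

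Now let $F\in\cD_{\cH_L}(W\times\cH)$, and let $\Phi(G),\alpha^\ast E_1,\ldots,\alpha^\ast E_{i-1}$ be its components in \eqref{eq:defW}, with $E_r\in\cC^W_r$. Multiplication by $x^N$ maps the filtration of $F$ to the filtration of its twist. Hence the components of the morphism $x^N$ on $F$ are the morphisms $x^N$ on the components of $F$. Since taking components is functorial, these vanish for $N\gg0$. As $\Phi$ and $\alpha^\ast|_{\cC_r^W}$ are faithful, $G$ and the $E_r$ satisfy \eqref{eq:nil} as well. In other words,
$$G\in\cD_{Y_L}(W\times Y)\qquad\text{and}\qquad E_r\in\cD_{X\times\bbP(L)}(W\times X\times\bbP(V^\ast))\,.$$
The whole filtration of $F$ thus lies in $\cD_{\cH_L}(W\times\cH)$, and $[F]=\Phi[G]+\sum_r\alpha^\ast[E_r]$ in $h_{\cH_L}(W)$. So $(\Phi,\alpha^\ast)\colon h_{Y_L}\oplus h_{X\times\bbP(L)}\to h_{\cH_L}$ is surjective, which is the second relation.

For the first, let $\Psi$ be the left adjoint of $\Phi$. Since $Y$ and $\cH$ are smooth and projective, $\Psi$ is given by a perfect kernel on $\cH\times Y$, independent of $W$. With $F$ and $G$ as above, semi-orthogonality gives $\Psi(F)\simeq G$. Hence $\Psi$ respects supports and induces $h_{\cH_L}\to h_{Y_L}$. This map is surjective because $\Psi\Phi\simeq\mathrm{id}$.
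\end{proof}

The two lemmas give
$$X_L\preceq Y_L\amalg(X\times\bbP(L))\qquad\text{and}\qquad Y_L\preceq(X_L\amalg X)\times\bbP(L)\,.$$
Replace each product with $\bbP(L)$ by $\dim(L)$ disjoint copies, and apply Lemma \ref{lem:Yoneda}. \qed

\section{Proof of Proposition \ref{prop:hyp}}
Suppose first that $C=B$. A numerically trivial element of $\CH^\ast(X)_\bbQ$ has the form $\mathrm{ch}(x)$ with $x\in K_0(X)_\bbQ$, and $\chi(-,x)=0$ by Hirzebruch--Riemann--Roch. Write $x=\sum_rx_r(r)$ with $x_r\in K_0(\bbA_r)_\bbQ\subseteq K_0(\bbA_0)_\bbQ$. If $x\neq0$, let $r$ be maximal with $x_r\neq0$. For $a\in\bbA_0$, let $a'\in\bbA_r$ be its image under the left adjoint of the inclusion. Adjunction and semi-orthogonality give
$$\chi(a,x_r)=\chi(a',x_r)=\chi(a'(r),x)=0\,.$$
This contradicts $B_\nc(\bbA_0^\dg)$. Hence $B(X)$ holds.

In the other three cases, $C_\nc(\cA)$ asserts the vanishing of groups $E(\cA)$ which are functorial in $\cA$. These functors send semi-orthogonal decompositions to direct sums, because algebraic $K$-theory and the cyclotomic spectrum $THH$ do so \cite{Waldhausen,BM}. The resulting isomorphism $\bigoplus_rE(\bbA_r^\dg)\to E(\perf_\dg(X))$, induced by the twists $-\otimes\cL_X(r)$, factors through $\bigoplus_rE(\bbA_0^\dg)=0$. So $C_\nc(\perf_\dg(X))$ holds. For $C=P$ this is $P(X)$, and for $C=T^l$ it gives $T^l(X)$ by \S\ref{sec:nc}(a).

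It remains to treat $C=T^p$. By \S\ref{sec:nc}(b), every $y\in\bigoplus_jH^{2j}_{\mathrm{crys}}(X)(j)$ fixed by $\mathrm{Fr}_p$ is a $K$-linear combination of classes $\theta[F]$, with $F$ a vector bundle. We may take these bundles to be globally generated. Indeed, choose a very ample line bundle $A$ with $F\otimes A$ globally generated. As $1-[A]$ is nilpotent, $[F]$ is an integral combination of the classes $[F\otimes A^{\otimes m}]$, $m\geq1$.

On each component of $X$, a globally generated bundle is pulled back from a Grassmannian, whose cohomology is spanned by Schubert classes. By naturality of $\theta$, we conclude that $y=\sum_ac_az_a$, where $c_a\in K$ and the $z_a$ are cycle classes. We may choose the $z_a$ linearly independent over $K$. Since $\mathrm{Fr}_p$ is semilinear and fixes $y$ and the $z_a$, each $c_a$ is fixed by the Frobenius of $K$. Thus $c_a\in\bbQ_p$, and $T^p(X)$ holds. \qed

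\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Conjecture $C(S)$ asserts the vanishing of a group $\Ob(S)$. For $T^l$ and $T^p$ it is the space of invariant classes modulo the span of the cycle classes. For $B$ it is the numerically trivial part of $\CH^\ast(S)_\bbQ$, and for $P$ it is $\bigoplus_{j\geq1}K_j(S)_\bbQ$.

In each case $\Ob$ is an additive functor on $\Corr(k)$. A class $\gamma\in K_0(S\times S')$ acts on higher $K$-theory by $(\mathrm{pr}_{S'})_\ast(\gamma\cdot\mathrm{pr}_S^\ast(-))$. In the other cases it acts through the algebraic correspondence $\mathrm{ch}(\gamma)\cdot\mathrm{pr}_S^\ast\mathrm{Td}_S\in\CH^\ast(S\times S')_\bbQ$. This assignment respects identities and composition, by Grothendieck--Riemann--Roch \cite[Thm.~15.2]{Fulton}. Algebraic correspondences preserve numerical triviality, and their action on $\bigoplus_jH^{2j}(-)(j)$ commutes with the cycle class map and with the Galois, resp.\ Frobenius, action.

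By hypothesis and Proposition \ref{prop:hyp}, we have $\Ob(X)=0$. Theorem \ref{thm:summand} then shows that each of the groups $\Ob(X_L)$ and $\Ob(Y_L)$ is a direct summand of a finite sum of copies of the other. So one vanishes if and only if the other does. \qed

\end{document}
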